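\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}

\title{Two-eigenvalue covers without representation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Godsil, Levit and Silina proved that an abelian \textbf{two-eigenvalue cover}
of a walk regular graph is walk regular, and they determined which cyclic
two-eigenvalue covers of strongly regular graphs are distance-regular. We derive
both theorems from one elementary matrix identity. Its diagonal entries give the
first theorem, and its off-diagonal entries give the counts needed for the
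second. No group enters the argument, so both theorems hold for arbitrary
two-eigenvalue covers.
\end{abstract}

\section{Introduction}

In 2020, Chris Godsil, Maxwell Levit and Olha Silina \cite{GLS} asked how much
regularity a covering graph inherits from its base when it has only two distinct
new eigenvalues. Their model for such a \textbf{two-eigenvalue cover} (or
2ev-cover) was the Cohen--Tits double cover of the hypercube \cite{CT}, whose
signed adjacency matrix appears in Huang's proof of the Sensitivity Conjecture
\cite{HH}. They gave two answers. First, an abelian 2ev-cover of a walk regular
graph is walk regular \cite[Theorem 5.1, Corollary 5.2]{GLS}. Second, a cyclic
2ev-cover of a strongly regular graph with parameters $(n,k,a,c)$ is
distance-regular exactly when its two new eigenvalues sum to $a$
\cite[Theorem 6.3]{GLS}.

Their proofs split the adjacency matrix of the cover into blocks, one for each
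character of a group. For walk regularity, the powers of the blocks are expanded
as sums over tuples of group elements, and the unwanted terms are cancelled by
summing over the characters. For distance-regularity, the cover is normalized at
a vertex and the roots of unity in each column of a block are counted.

We replace all of these steps by one observation. If $A$ is the adjacency matrix
of an $r$-fold cover, $B$ is that of the base, and $p$ is a polynomial vanishing
at the new eigenvalues, then each entry of $p(A)$ is $1/r$ times the
corresponding entry of $p(B)$ (Lemma \ref{key}). Walk regularity follows on
comparing diagonals (Theorem \ref{walk}). The other entries count common
neighbors, and this settles distance-regularity for covers of complete, strongly
regular and complete bipartite graphs (Section \ref{srgsec}). The only outside
fact we use is the spectral theorem for real symmetric matrices. The hypotheses
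``abelian'' and ``cyclic'' are never needed, which answers the question about
non-abelian covers in \cite[Section 8]{GLS}. We finish with examples and two
questions.

The ingredients have a long history. In 1963, Hoffman \cite{AH} showed that the
all-ones matrix is a polynomial in the adjacency matrix of any connected regular
graph. Lemma \ref{key} is his argument, with the constant vectors replaced by
the vectors that are constant on fibers. Splitting off these vectors is standard
in the theory of equitable partitions \cite[Section 9.3]{GR}. In 1995, van Dam
\cite{vD} used Hoffman's identity to see that a connected regular graph with
four distinct eigenvalues is walk regular, and our proof of Theorem \ref{walk}
follows the same pattern.

The approach through representations comes from the 1992 paper of Godsil and
Hensel \cite{GH}, which contains the abelian case of Theorem \ref{complete}; see
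the restatement in \cite[Section 3]{CGSZ}. Dalf\'o, Fiol, Pavl\'ikov\'a and
\v{S}ir\'a\v{n} \cite{DFPS} use representations to describe the spectrum of an
arbitrary cover. In Section \ref{srgsec}, the constants $s$ and $t$, the five
sets of vertices and the final obstruction to distance-regularity all come from
\cite{GLS}; what we simplify is the way the counts are obtained. Covers with few
eigenvalues are also a subject of Levit's thesis \cite{ML}. We have not seen the
body of that thesis, so our comparisons are with \cite{GLS}, and we make no
claim of priority for the non-abelian statements.

\section{Covering graphs and their spectra}

All graphs are finite and simple. Let $Y$ be a connected graph with vertex set
$V$, and let $r\geq 2$. The \textbf{fiber} over $u\in V$ is the set
$\{u\}\times\{1,\dots,r\}$, and its elements are said to \textbf{lie over} $u$.
An \textbf{$r$-fold cover} of $Y$ is a graph $X$ on $V\times\{1,\dots,r\}$
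formed by placing a perfect matching between the fibers over $u$ and $v$ for
each edge $uv$ of $Y$. Thus a vertex over $u$ has one neighbor over each
neighbor of $u$, and no others. The cyclic and abelian covers of \cite{GLS} are
defined by conditions on the permutations that describe these matchings. We
allow any matchings.

Throughout, $A$ is the adjacency matrix of $X$, with the vertices listed fiber
by fiber, and $B$ is the adjacency matrix of $Y$. Let $\one$ be the all-ones
vector of length $r$ and let $J$ be the $r\times r$ all-ones matrix. For
$w\in\mathbb{R}^V$ we have
\begin{equation}\label{lift}
A(w\otimes\one)=(Bw)\otimes\one,
\end{equation}
since both sides take the value $\sum_{v\sim u}w_v$ at a vertex over $u$.

So $A$ acts as $B$ does on the space $U=\{w\otimes\one : w\in\mathbb{R}^V\}$ of
vectors that are constant on fibers. Being symmetric, $A$ also preserves
$U^\perp$, the space of vectors that sum to zero on each fiber. The eigenvalues
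of $A$ on $U^\perp$ therefore form the multiset difference
$\Spec(A)\setminus\Spec(B)$. They are called the \textbf{new eigenvalues} of the
cover.

\section{Two eigenvalue covers}

Everything that follows rests on this identity.

\begin{lemma}\label{key}
Let $X$ be an $r$-fold cover of $Y$. If a real polynomial $p$ vanishes at every
new eigenvalue, then
\[p(A)=\frac1r\,p(B)\otimes J.\]
\end{lemma}

\begin{proof}
By \eqref{lift} and $J\one=r\one$, both sides send $w\otimes\one$ to
$(p(B)w)\otimes\one$, so they agree on $U$. The left side is zero on $U^\perp$,
because $U^\perp$ is spanned by eigenvectors of $A$ whose eigenvalues are roots
of $p$. The right side is zero on $U^\perp$, because its rows lie in $U$.
\end{proof}

Following \cite{GLS}, we call $X$ a \textbf{2ev-cover} if its new eigenvalues
take exactly two distinct values. We denote these by $\theta$ and $\tau$, and
put
\[\lambda=\theta+\tau.\]

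\begin{prop}\label{common}
Let $X$ be an $r$-fold 2ev-cover of $Y$.
\begin{enumerate}
\item[(a)] If $x$ and $y$ are non-adjacent vertices of $X$ lying over distinct
vertices $u$ and $v$, then they have exactly
$\frac1r\big((B^2)_{u,v}-\lambda B_{u,v}\big)$ common neighbors.
\item[(b)] Every vertex of $Y$ has valency $-\theta\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $p(z)=z^2-\lambda z+\theta\tau$ in Lemma \ref{key}. The $(x,y)$ entry is
(a). The diagonal entry at a vertex over $u$ reads
$\deg(u)+\theta\tau=\frac1r(\deg(u)+\theta\tau)$, which gives (b) since
$r\geq2$.
\end{proof}

\noindent\textbf{Remark:} For a cyclic 2ev-cover, \cite{GLS} defines $\lambda$
through the minimal polynomial $z^2-\lambda z-\mu$ of the block $S$ of $A$ that
belongs to a non-trivial character. This block is hermitian and not scalar, and
its eigenvalues are new. Its minimal polynomial is therefore
$(z-\theta)(z-\tau)$, and the two definitions of $\lambda$ agree.

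\section{Covers of walk regular graphs}

Recall that a graph is \textbf{walk regular} when every power of its adjacency
matrix has constant diagonal.

\begin{theorem}\label{walk}
Let $X$ be any 2ev-cover of $Y$. Then $X$ is walk regular if and only if $Y$ is.
\end{theorem}

\begin{proof}
Fix $\ell\geq0$, and let $\alpha z+\beta$ be the remainder of $z^\ell$ on
division by $(z-\theta)(z-\tau)$. Apply Lemma \ref{key} to
$p(z)=z^\ell-\alpha z-\beta$. Since $A$ and $B$ have zero diagonal, we obtain
\[(A^\ell)_{x,x}-\beta=\frac1r\big((B^\ell)_{u,u}-\beta\big)\]
whenever $x$ lies over $u$. So $A^\ell$ has constant diagonal if and only if
$B^\ell$ does.
\end{proof}

\noindent\textbf{Remark:} The theorem remains true with three distinct new
eigenvalues. If either graph is walk regular, then both are regular with the
same valency $k$. The remainder now has the form $\delta z^2+\alpha z+\beta$,
and the displayed equation holds with $\delta k+\beta$ in place of $\beta$.
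Section \ref{four} shows that four new eigenvalues are too many.

\section{Covers of strongly regular graphs}\label{srgsec}

A connected graph of diameter $d$ is \textbf{distance-regular} if, for vertices
$x$ and $y$ at distance $i$, the numbers $b_i$ and $c_i$ of neighbors of $y$ at
distance $i+1$ and $i-1$ from $x$ depend only on $i$. Its \textbf{intersection
array} is then $\{b_0,\dots,b_{d-1};c_1,\dots,c_d\}$. It is \textbf{antipodal}
if being at distance $0$ or $d$ is an equivalence relation.

We say that $Y$ has \textbf{parameters} $(n,k,a,c)$ if it is $k$-regular on $n$
vertices, adjacent vertices have $a$ common neighbors, and distinct non-adjacent
vertices have $c$ common neighbors. We give $K_n$ the parameters
$(n,n-1,n-2,0)$. Any other connected graph with parameters is \textbf{strongly
regular}. It contains an induced path on three vertices, so $c>0$ and $k-a-1>0$.

Let $X$ be an $r$-fold 2ev-cover of a graph $Y$ with parameters $(n,k,a,c)$, and
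put
\[b=k-a-1,\qquad t=\frac{a-\lambda}{r},\qquad s=\frac{c}{r}.\]
By Proposition \ref{common}(a), non-adjacent vertices of $X$ lying over distinct
vertices $u$ and $v$ have $t$ common neighbors if $u\sim v$, and $s$ common
neighbors otherwise.

Fix a vertex $x$ of $X$, lying over $u$. The neighborhoods of the $r$ vertices
over $u$ partition the set of vertices that lie over neighbors of $u$. Hence the
following sets partition $V(X)$:
\begin{itemize}
\item $C_0=\{x\}$;
\item $C_1$, the neighborhood of $x$;
\item $C_2$, the union of the fibers over the vertices at distance two from $u$;
\item $C_3$, the disjoint union of the neighborhoods of the other $r-1$ vertices
over $u$;
\item $C_4$, the set of those $r-1$ vertices.
\end{itemize}
All five are non-empty, except that $C_2$ is empty when $Y$ is complete.

\begin{lemma}\label{table}
For $0\leq i,j\leq4$, each vertex of $C_i$ has exactly $Q_{i,j}$ neighbors in
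$C_j$, where
\[Q=\begin{pmatrix}
0&k&0&0&0\\
1&a-(r-1)t&b&(r-1)t&0\\
0&s&k-c&(r-1)s&0\\
0&t&b&a-t&1\\
0&0&0&k&0
\end{pmatrix}.\]
\end{lemma}

\begin{proof}
The rows and columns for $C_0$ and $C_4$ are immediate from the definitions. A
vertex of $C_2$ shares $s$ neighbors with each vertex over $u$. So it has $s$
neighbors in $C_1$ and $(r-1)s$ in $C_3$, which leaves $k-c$ in $C_2$.

A vertex $y\in C_1\cup C_3$ lies over a neighbor of $u$, so it has $b$ neighbors
in $C_2$ and $a$ neighbors in $C_1\cup C_3$. If $y\in C_3$, then $y$ is not
adjacent to $x$, so $t$ of these $a$ neighbors are in $C_1$. If $y\in C_1$, then
$y$ is adjacent to none of the $r-1$ vertices of $C_4$, so $(r-1)t$ of these $a$
neighbors are in $C_3$.
\end{proof}

The matrix $Q$ does not depend on $x$, and we can read Theorems 6.2 and 6.3 and
Corollary 6.4 of \cite{GLS} from it. Complete graphs come first.

\begin{theorem}\label{complete}
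Every connected $r$-fold 2ev-cover $X$ of $K_n$ is distance-regular and
antipodal. Its antipodal classes are the fibers, and its intersection array is
\[\{n-1,(r-1)t,1;\,1,t,n-1\}.\]
\end{theorem}

\begin{proof}
Here $C_2$ is empty. We have $t>0$, since otherwise no edge leaves
$C_0\cup C_1$. Deleting the row and column of $C_2$ from $Q$ leaves a
tridiagonal matrix with positive entries next to the diagonal. So
$C_0,C_1,C_3,C_4$ are the sets of vertices at distance $0,1,2,3$ from $x$, and
those entries form the intersection array.
\end{proof}

\begin{theorem}\label{srg}
Let $Y$ be strongly regular with parameters $(n,k,a,c)$, and let $X$ be any
$r$-fold 2ev-cover of $Y$. Then $X$ is distance-regular if and only if
$\lambda=a$. In that case $X$ is antipodal, its antipodal classes are the
fibers, and its intersection array is
\[\Big\{k,\,k-a-1,\,\frac{(r-1)c}{r},\,1;\;1,\,\frac cr,\,k-a-1,\,k\Big\}.\]
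\end{theorem}

\begin{proof}
Recall that $b$ and $s$ are positive. If $\lambda=a$, then $t=0$ and $Q$ is
tridiagonal with positive entries next to the diagonal. So $C_i$ is the set of
vertices at distance $i$ from $x$, and those entries form the intersection
array.

If $\lambda\neq a$, then $t$ is a non-zero count, so $t>0$. Now $C_2\cup C_3$ is
the set of vertices at distance two from $x$, and $C_4$ is the set at distance
three. A vertex of $C_3$ has one neighbor in $C_4$ and a vertex of $C_2$ has
none, so $X$ is not distance-regular.
\end{proof}

In the last result we exclude $K_2$, whose covers are all disconnected.

\begin{corollary}
Let $X$ be an $r$-fold 2ev-cover of a complete bipartite graph $Y\neq K_2$. Then
$Y=K_{m,m}$ for a multiple $m$ of $r$, and $X$ is a bipartite distance-regular
graph of diameter four.
\end{corollary}

\begin{proof}
Proposition \ref{common}(b) gives $Y=K_{m,m}$ with $m\geq2$, which has
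parameters $(2m,m,0,m)$. The entries of $Q$ are non-negative integers. They
include $s=m/r$, so $r$ divides $m$. They include both $t$ and $a-t=-t$, so
$t=0$ and Theorem \ref{srg} applies. The bipartition of $Y$ lifts to one of $X$.
\end{proof}

\section{Examples}

The first two examples illustrate the theorems, and the last two mark their
limits.

\subsection{A non-abelian cover of $K_5$}
The line graph of the Petersen graph is a non-abelian 3-fold cover of $K_5$
\cite[Section 7.5]{GLS}, so the theorems of that paper do not apply to it. Its
spectrum is $\{4^{(1)},2^{(5)},(-1)^{(4)},(-2)^{(5)}\}$, and its new eigenvalues
are $\pm2$. Thus $\lambda=0$ and $t=1$, and Theorem \ref{complete} returns the
familiar array $\{4,2,1;1,1,4\}$.

\subsection{A double cover of the octahedron}
Let $P$ be the permutation matrix of a 3-cycle, and put
\[M=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad S=P\otimes M+P^T\otimes M^T.\]
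Then $S$ is a signed adjacency matrix of the octahedron, one of the toral
tessellations of McKee and Smyth \cite{MS}. Its eigenvalues are the new
eigenvalues of the associated 2-fold cover. From $M^2=0$ and $MM^T+M^TM=4I$ we
get $S^2=4I$, so this is a 2ev-cover with $\lambda=0$. The octahedron has
parameters $(6,4,2,4)$. Hence the cover is walk regular but not
distance-regular.

\subsection{Four new eigenvalues}\label{four}
Form a 2-fold cover of $K_4$ by using the crossed matching over one edge $e$ and
the identity matching over the other five. There are at most four new
eigenvalues, since $\dim U^\perp=4$. A triangle of $K_4$ lifts to triangles
exactly when it avoids $e$. So a vertex over an end of $e$ is in one triangle,
every other vertex is in two, and the cover is not walk regular.

\subsection{One character is not enough}
Theorem 6.3 of \cite{GLS} is introduced there as a result on cyclic 2ev-covers,
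although its formal statement mentions the block $S$ of only one character. The
2ev hypothesis on the whole cover cannot be dropped. Let $K_{4,4}$ have parts
$\{u_1,\dots,u_4\}$ and $\{v_1,\dots,v_4\}$, and for $g\in\mathbb{Z}_4$ join
$(u_i,g)$ to $(v_j,g+F_{i,j})$, where
\[F=\begin{pmatrix}0&0&0&0\\0&1&0&1\\0&0&1&1\\0&1&1&0\end{pmatrix}.\]
The character $g\mapsto(-1)^g$ turns $F$ into a Hadamard matrix, so its block
satisfies $S^2=4I$ and has $\lambda=0=a$. But $(u_2,0)$ shares two neighbors
with $(u_3,0)$ and only one with $(u_3,1)$, so this cyclic cover is not
distance-regular.

\section{Further questions}

The proofs above suggest two problems that we have not pursued.
\begin{itemize}
\item Which strongly regular graphs have a 2ev-cover with $\lambda\neq a$? By
Lemma \ref{table}, it is necessary that $r$ divide $c$ and that $t$ be an
integer with $1\leq t\leq a/(r-1)$.
\item For a cover with three distinct new eigenvalues, Lemma \ref{key} gives a
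cubic relation between $A$ and $B$. When the base is distance-regular, does this
relation lead to a criterion as simple as that of Theorem \ref{srg}?
\end{itemize}

\end{document}
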